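\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[height=8.8in,width=6.45in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\QK}{\mathrm{QK}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title{An isomorphism between the quantum K theory and quantum cohomology of Grassmannians and minuscule varieties}
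\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gu, Guo, Mihalcea, Wen and Yan related the quantum K ring of $\Gr(k;N)$ to a twisted variant of quantum cohomology. We prove that the twist can be removed. An explicit change of Chern roots identifies the quantum K ring with the ordinary quantum cohomology ring over $\ZZ[1/N][\![q]\!]$, and the two pairings differ by an explicit Todd class. For $2\le k\le N-2$, inverting $N$ is necessary. Over $\QQ$, such an isomorphism exists for every minuscule variety, and it has an equivariant version.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $X=\Gr(k;N)$. The small quantum cohomology of $X$ and its small quantum K theory \cite{Giv,Lee} arise from gauge theories in two and three dimensions. With $\epsilon=(-1)^{k-1}$, their vacuum (or Bethe Ansatz) equations are
\begin{equation}\label{E:vac}
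\sigma_a^N=\epsilon q\qquad\text{and}\qquad z_a^N=\epsilon Q\,\frac{(1-z_a)^k}{\prod_b(1-z_b)}\qquad(1\le a\le k).
\end{equation}
Gu, Guo, Mihalcea, Wen and Yan \cite{GGMWY} account for the extra factor by a \emph{twisted quantum cohomology} ring. This is a quotient of equivariant quantum cohomology in which the equivariant parameters become functions of the Chern roots. They express the quantum K pairing by a twisted residue, and they ask how that residue is related to the one for ordinary quantum cohomology.

Several other comparisons are known. Kapustin and Willett \cite{KW} identified quantum cohomology with a quantum K ring at a different Chern--Simons level. Huq-Kuruvilla \cite{HK} obtained the relations of $\QK(X)$ from a twisted theory of the abelianization. Sinha and Zhang \cite{SZ1,SZ2} computed the quantum K invariants on Quot schemes and proved a Vafa--Intriligator formula for them. The \emph{big} quantum K theory and quantum cohomology are isomorphic as $F$-manifolds (\cite{GT}, \cite[Remark 5.13]{IMT}), but this isomorphism does not preserve the small loci. The closest result for the small rings is due to Ke, Li and Song \cite{KLS}. They lift the Chern character for projective spaces and incidence varieties, sending $Q$ to $q$ times a non-scalar unit. They also record that for $\mathbb P^n$, $n\geq 2$, no lift sends $Q$ to a nonzero series in $q$.

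Our first result is that neither twisting nor equivariant parameters are needed, provided that one does not insist on the Chern character. The dictionary
\begin{equation}\label{E:dict}
\sigma_a=z_a\,(1-z_a)^{-k/N}\prod_{b=1}^k(1-z_b)^{1/N},\qquad q=Q,
\end{equation}
induces an isomorphism of $\ZZ[1/N][\![q]\!]$-algebras (Theorem \ref{T:gr})
\[
\Phi:\QK(\Gr(k;N))_{\ZZ[1/N]}\xrightarrow{\ \sim\ }\QH(\Gr(k;N))_{\ZZ[1/N]} .
\]
Here and throughout, quantum cohomology is completed in $q$. The correlators satisfy
\[
\langle a\rangle^{\QK}=\langle\Phi(a)\star\Td\rangle^{\QH}
\]
for an explicit class $\Td$ (Theorem \ref{T:pair}). This answers the question about the two residues. The coefficients are optimal: if $2\le k\le N-2$, an isomorphism over $\Bbbk[\![q]\!]$ exists if and only if $N$ is invertible in $\Bbbk$ (Theorem \ref{T:sharp}).

Our second result covers all minuscule varieties: Grassmannians, maximal orthogonal Grassmannians, even quadrics, the Cayley plane and the Freudenthal variety. For each of them
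\[
\QK(X)_\QQ\simeq\QH(X)_\QQ\quad\text{as $\QQ[\![q]\!]$-algebras}
\]
(Theorem \ref{T:min}). The completed equivariant rings are also isomorphic. In that case $Q$ goes to $q$ times a unit and, in contrast with \cite{GGMWY}, the equivariant parameters go to series in the equivariant parameters alone. The main step is a presentation of $\QK_T(X)$ in which a single fundamental character is deformed (Theorem \ref{T:pres}). Lagrangian Grassmannians, odd quadrics and other non-minuscule spaces are not treated here.

Some ingredients come from other subjects. The function $z(1-z)^{-k/N}$ is familiar from the Bethe Ansatz for the exclusion process \cite{DL}. Lemma \ref{L:rect} is a formal version of the rectification theorems of Arnold and Lyashko \cite{Arn,Lya}. The appendix uses full heaps \cite{Green} and the shift by a rank function from the theory of $P$-partitions \cite{Sta}. The character that we deform also plays a special role in the work of Dubrovin and Zhang \cite{DZ}.

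Section \ref{S:back} recalls the facts that we use. Section \ref{S:main} constructs the isomorphisms, first for Grassmannians and then equivariantly for minuscule varieties. Appendix \ref{S:app} proves the presentation in types $D$ and $E$.

\section{Mathematical aspects of the two quantum rings}\label{S:back}

We use a standard consequence of Nakayama's lemma. A homomorphism of $q$-adically complete Noetherian rings is an isomorphism if it is one modulo $q$ and $q$ is a nonzerodivisor in the target. Thus deformed relations give a presentation once they hold and reduce to a classical presentation.

\subsection{Quantum cohomology}

We write $\QH(X)=H^*(X)[\![q]\!]$ and $\langle a\rangle^{\QH}=\int_Xa$. A subscript $\Bbbk$ denotes extension of scalars to $\Bbbk[\![q]\!]$.

Let $\cA=\Bbbk[\![\sigma_1,\dots,\sigma_k]\!]^{S_k}[\![q]\!]$ and $A(y)=\prod_a(y-\sigma_a)$. Then $\cA[\![y]\!]/(A)$ is a free $\cA$-module of rank $k$. For $F\in\cA[\![y]\!]$, let $I(F,A)\subset\cA$ be the ideal generated by the coordinates of $F$ in this module. It is independent of the basis, and it is unchanged if $F$ or $A$ is multiplied by a unit of $\cA[\![y]\!]$.

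For $X=\Gr(k;N)$, let $\cS$ and $\cQ$ be the tautological bundles, and let $\sigma_a$ be the Chern roots of $\cS^*$. The presentation and the Vafa--Intriligator formula \cite{ST,KOUY} are
\begin{align}
\QH(X)_\Bbbk&=\cA\big/I\bigl(y^N-\epsilon q,\ \textstyle\prod_a(y-\sigma_a)\bigr),\label{E:QHgr}\\
\langle f\rangle^{\QH}&=\frac1{k!}\Res_{\sigma=0}\ f\prod_{a\ne b}(\sigma_a-\sigma_b)\prod_a\frac{d\sigma_a}{\sigma_a^N-\epsilon q}.\label{E:VI}
\end{align}
All residues are taken after expanding in the Novikov variable.

Now let $G$ be simple, simply connected and simply laced, with rank $r$, maximal torus $T$, Weyl group $W$ and Coxeter number $h$. Let $\omega$ be a minuscule weight and $X=G/P\subset\mathbb P(V_\omega)$. Then $\deg q=h$. Let $\cR$ be the completed symmetric algebra over $\QQ$ of the weight lattice. Through $e^\mu\mapsto\exp\mu$ it is also the completion of $\mathrm{Rep}(T)_\QQ$ at the identity, and
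\[
\cR^W=\QQ[\![f_1,\dots,f_r]\!]=\QQ[\![\chi_1-\chi_1(1),\dots,\chi_r-\chi_r(1)]\!].
\]
Here the $\chi_j$ are the fundamental characters and the $f_j$ are homogeneous basic invariants, with $\deg f_j<\deg f_r=h$ for $j<r$.

Put $\cB=\cR\,\widehat\otimes\,\cR^{W_P}$. We write $F(t)$ and $F(x)$ for a function $F$ placed in the first and second factor, and $x^\omega$ for $e^\omega$ in the second factor. All $T$-equivariant rings are taken with scalars extended to $\cR$. Both $H_T^*(X)$ and $\mathrm K_T(X)$ then have the Borel presentation $\cB/(F(x)-F(t):F\in\cR^W)$.

Let $y_1,\dots,y_r$ be basic invariants of $W_P$. Their degrees are less than $h$. Send them to their classical classes in $\QH_T(X)$. For degree reasons only the top relation can be deformed, so (cf.\ \cite{CMP})
\begin{equation}\label{E:QHmin}
\QH_T(X)=\cB[\![q]\!]\big/\bigl(f_j(x)-f_j(t)-\mathbf 1_{j=r}\,c\,q:\ 1\le j\le r\bigr),\qquad c\in\QQ .
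\end{equation}
We have $c\ne0$. Otherwise the hyperplane class would be nilpotent in $\QH(X)$, which the quantum Chevalley formula excludes.

\subsection{Quantum K theory}

The ring $\QK(X)=\mathrm K(X)[\![Q]\!]$ has a perfect pairing $\langle a\star b\rangle^{\QK}$, and
\[
\langle a\star b\star c\rangle^{\QK}=\sum_dQ^dI_d(a,b,c),
\]
where $I_d$ is the K-theoretic Gromov--Witten invariant. Every Schubert class satisfies $\langle\cO^\lambda\rangle^{\QK}=1/(1-Q)$; see \cite[\S2]{BCMP}. The \emph{topological filtration} gives $Q^d\cO^\lambda$ the order $dh+\operatorname{codim}X^\lambda$. It is multiplicative, and its completed associated graded ring is $\QH(X)$; see e.g.\ \cite{BM}.

For $X=\Gr(k;N)$, the Whitney relations of \cite{GMSZ} can be written as
\begin{equation}\label{E:whit}
\lambda_y(\cS)\star\Bigl(\lambda_y(\cQ)+\frac{Q}{1-Q}\,y^{N-k}\det\cQ\Bigr)=\lambda_y(\mathbb C^N)+\frac{Q}{1-Q}\,y^{N-k}\det\cQ .
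\end{equation}
They hold equivariantly for $G=\mathrm{SL}_N$. The coefficient of $y^N$ shows that $\det\cQ/(1-Q)$ is the quantum inverse of $\det\cS$.

Put $x_a=1-z_a$ and $\delta=\prod_ax_a$, and send $e_i(x)$ to $\wedge^i\cS$. Replacing $y$ by $-1/(1-y)$ in the non-equivariant relation \eqref{E:whit} gives
\begin{equation}\label{E:QKgr}
\begin{gathered}
\QK(X)_\Bbbk=\Bbbk[\![z]\!]^{S_k}[\![Q]\!]\big/I(F,A),\\
F(y)=y^N-\epsilon Q\,\delta^{-1}(1-y)^k,\qquad A(y)=\textstyle\prod_a(y-z_a).
\end{gathered}
\end{equation}
For $\lambda$ in the $k\times(N-k)$ rectangle, $\cO^\lambda$ is represented by the Grothendieck polynomial \cite{GK,BCMP,SZ1}
\[
G_\lambda=\det\bigl(z_a^{\lambda_j+k-j}x_a^{j-1}\bigr)/\Delta,\qquad\Delta=\textstyle\prod_{a<b}(z_a-z_b).
\]

For a general minuscule $X$, we index the opposite Schubert classes by the weights $\lambda\in\Omega=W\omega$, so that $\cO^\omega=1$. Roots have squared length $2$. Let $\theta$ be the highest root, and put
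\[
\alpha_0=-\theta,\qquad I=\{0,\dots,r\},\qquad I(\lambda)=\{i\in I:(\lambda,\alpha_i)=1\},\qquad\alpha_Y=\textstyle\sum_{i\in Y}\alpha_i.
\]
The $G$-equivariant line bundle $\cL=\cO(-1)$ equals $x^\omega$ in the Borel presentation. In this notation the Chevalley formula of Buch, Chaput, Mihalcea and Perrin \cite[\S3]{BCMP} reads
\begin{equation}\label{E:chev}
\cL\star\cO^\lambda=e^\lambda\sum_{Y\subset I(\lambda)}(-1)^{|Y|}\,Q^{|Y\cap\{0\}|}\,\cO^{\lambda-\alpha_Y}.
\end{equation}
To compare with \cite{BCMP}, note that the subsets without $0$ give the classical sum over rook strips. The quantum part is $-Q$ times that sum, with each Schubert variety replaced by its line neighborhood. If $(\lambda,\theta)=-1$, this replacement adds $\theta$ to every weight in the sum. Otherwise the resulting terms cancel in pairs.

\section{An isomorphism between the quantum K theory and the quantum cohomology}\label{S:main}

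\subsection{The non-equivariant situation}

Until Section \ref{S:eq}, $X=\Gr(k;N)$.

\begin{theorem}\label{T:gr}
The dictionary \eqref{E:dict} induces an isomorphism of $\ZZ[1/N][\![q]\!]$-algebras $\Phi:\QK(X)_{\ZZ[1/N]}\to\QH(X)_{\ZZ[1/N]}$. It sends $\cO^\lambda$ to $[X^\lambda]$ plus terms of higher degree.
\end{theorem}

\begin{proof}
Let $\Bbbk=\ZZ[1/N]$. The binomial series in \eqref{E:dict} have coefficients in $\Bbbk$. The substitution is $S_k$-equivariant and tangent to the identity. It therefore identifies $\Bbbk[\![z]\!]^{S_k}[\![Q]\!]$ with $\cA$, and it remains to compare the ideals in \eqref{E:QKgr} and \eqref{E:QHgr}.

Put $s(y)=\delta^{1/N}y(1-y)^{-k/N}$. Then $\cA[\![y]\!]=\cA[\![s]\!]$ and $\sigma_a=s(z_a)$. Moreover
\begin{equation}\label{E:key}
F(y)=\delta^{-1}(1-y)^k\,(s^N-\epsilon q),\qquad\prod_a(s-\sigma_a)=A(y)\prod_a\frac{s(y)-s(z_a)}{y-z_a}.
\end{equation}
The last product is symmetric in the $z_a$ and has constant term $1$, so it is a unit of $\cA[\![y]\!]$. Hence $I(F,A)=I(s^N-\epsilon q,\prod_a(s-\sigma_a))$. The last assertion holds because the lowest term of $G_\lambda$ is the Schur polynomial $s_\lambda$.
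\end{proof}

\begin{example}
For $\Gr(2;4)$ the dictionary is $\sigma_1=z_1(x_2/x_1)^{1/4}$ and $\sigma_2=z_2(x_1/x_2)^{1/4}$. The vacuum equation $z_1^4=-Qx_1/x_2$ becomes $\sigma_1^4=-q$. For every $k$ and $N$ we have $\prod\sigma_a=\prod z_a$, so $\Phi$ sends $\cO^{(1^k)}$ exactly to $[X^{(1^k)}]$.
\end{example}

\subsection{The quantum K pairing via residues}

The next formula is the localization formula used in \cite{GGMWY}. In an equivalent form it is due to Sinha and Zhang \cite{SZ1,SZ2}. We include a short proof.

\begin{lemma}\label{L:res}
For every symmetric series $f$,
\[
\langle f\rangle^{\QK}=\frac1{k!}\Res_{z=0}\ f\,\delta^{-k}\prod_{a\ne b}(z_a-z_b)\prod_a\frac{dz_a}{F(z_a)}.
\]
\end{lemma}

\begin{proof}
By Cramer's rule, $\Delta\cdot I(F,A)\subset(F(z_1),\dots,F(z_k))$. A multiple of $F(z_a)$ gives an integrand with no pole in $z_a$. So the right side vanishes on $I(F,A)$, and it suffices to show that each of its $Q$-coefficients equals $1$ for $f=G_\lambda$.

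Write $\prod_{a\neq b}(z_a-z_b)=\Delta\det(x_a^{k-i})$ and expand both determinants. The coefficient of $Q^d$ is
\[
\epsilon^d\sum_{\pi\in S_k}\operatorname{sgn}\pi\sum_{l_1+\dots+l_k=d}\ \prod_{j=1}^k\Res_{z=0}\,z^{\lambda_j+k-j-N(l_j+1)}(1-z)^{-n_j-1}dz,
\]
where $l_j\ge0$ and $n_j=d+\pi(j)-j-kl_j$. Each integrand has degree at most $-2$, because $\lambda_j\le N-k$. Its residue at $0$ is thus minus its residue at $1$. This is $0$ if $n_j<0$ and $1$ if $n_j=0$.

Since $\sum n_j=0$, a nonzero term has all $n_j=0$. There is exactly one such term, with $\pi(j)\equiv j-d\pmod k$. Its permutation has sign $\epsilon^d$.
\end{proof}

\begin{theorem}\label{T:pair}
Regard $z$ as a function of $\sigma$ by \eqref{E:dict}, and define the unit
\[
\Td=\delta^{-k}\det\Bigl(\frac{\partial z_a}{\partial\sigma_b}\Bigr)\prod_{a\ne b}\frac{z_a-z_b}{\sigma_a-\sigma_b}\ \in\ \ZZ[1/N][\![\sigma]\!]^{S_k}.
\]
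Then $\langle a\rangle^{\QK}=\langle\Phi(a)\star\Td\rangle^{\QH}$. In particular,
\[
\sum_dq^dI_d(a,b,c)=\int_X\Phi(a)\star\Phi(b)\star\Phi(c)\star\Td .
\]
\end{theorem}

\begin{proof}
By \eqref{E:key}, $\prod_aF(z_a)=\prod_a(\sigma_a^N-\epsilon q)$, since $\prod_a\delta^{-1}x_a^k=1$. Each $\sigma_a$ is $z_a$ times a unit, so the formal residue is invariant under the change of variables. The change turns Lemma \ref{L:res} into \eqref{E:VI} applied to $f\cdot\Td$.
\end{proof}

\begin{example}
For $k=1$ we have $\sigma=z$ and $\Td=(1-\sigma)^{-1}$. Thus $\langle\cO^i\rangle^{\QK}=\sum_{j\ge i}\langle\sigma^j\rangle^{\QH}=1/(1-q)$ for $0\le i<N$. Already here, $\Phi$ does not lift the Chern character when $N\geq3$.
\end{example}

\subsection{The primes dividing $N$}

\begin{theorem}\label{T:sharp}
Let $2\le k\le N-2$, and let $\Bbbk$ be a commutative ring. Then $\QK(X)_\Bbbk$ and $\QH(X)_\Bbbk$ are isomorphic as $\Bbbk[\![q]\!]$-algebras, with $Q=q$, if and only if $N$ is invertible in $\Bbbk$.
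\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{T:gr}. For necessity we may assume that $\Bbbk$ is a field of characteristic $p\mid N$. Extend scalars to an algebraic closure of $\Bbbk(\!(q)\!)$. We compare the tangent spaces of the two finite schemes.

In both theories a point gives a factorization $F=AB$, with $A$ monic of degree $k$. Here $F=y^N-\epsilon q$ in cohomology, and $F=y^N-\epsilon u(1-y)^k$ with $u=q/A(1)$ in K theory. Put $\nu=\deg\gcd(A,B)$. A tangent vector is a polynomial $\dot A$ of degree less than $k$ with $\dot AB\equiv\dot F\pmod A$.

\emph{Cohomology.} Here $\dot F=0$, so the tangent space has dimension $\nu$. Write $N=p^aN_0$ with $p\nmid N_0$. Then $F$ has $N_0$ roots, each of multiplicity $p^a$. If $A$ contains them with multiplicities $n_j$, then $\nu=\sum_j\min(n_j,p^a-n_j)$. Let $\nu_{\max}$ be the largest value subject to $\sum n_j=k$. We have $\nu_{\max}\ge2$. This is clear if $N_0=1$, and otherwise we can choose $0<n_1,n_2<p^a$.

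\emph{K theory.} Here $\dot F=\epsilon u(1-y)^k\dot A(1)/A(1)$. If $\nu\ge1$, reduction modulo $\gcd(A,B)$ forces $\dot A(1)=0$, and the solution space has dimension $\nu-1$. If $\nu=0$, then $\dot A(1)$ determines $\dot A$, and the dimension is at most $1$.

It remains to bound $\nu$. Let $p^b=\gcd(p^a,k)$, $N'=N/p^b$ and $k'=k/p^b$. Then
\[
F=w^{N'}-\epsilon u(1-w)^{k'},\qquad w=y^{p^b}.
\]
A multiple root in $w$ would satisfy $N'(1-w)+k'w=0$. As $p$ does not divide both $N'$ and $k'$, this would give $w\in\mathbb F_p$ and hence $u\in\mathbb F_p$. But $u$ is nonzero of positive valuation, because $A(1)=\delta$ is a unit of $\QK(X)_\Bbbk$. So every root of $F$ has multiplicity $p^b$. Group the roots into $N_0$ blocks of total multiplicity $p^a$. If $A$ takes $n_j$ roots from the $j$th block, that block contributes at most $\min(n_j,p^a-n_j)$ to $\nu$. Hence $\nu\le\nu_{\max}$.

Every tangent space in K theory therefore has dimension at most $\max(\nu_{\max}-1,1)<\nu_{\max}$. In cohomology the dimension $\nu_{\max}$ is attained.
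\end{proof}

\subsection{The equivariant situation}\label{S:eq}

Now let $X$ be any minuscule variety. We first find the K-theoretic counterpart of \eqref{E:QHmin}.

\begin{theorem}\label{T:pres}
There are a node $j_0$, an integer $\kappa\ge1$ and $\gamma\in\QQ^\times$ such that
\begin{equation}\label{E:QKmin}
\QK_T(X)\simeq\cB[\![Q]\!]\big/\bigl(\chi_j(x)-\chi_j(t)-\mathbf 1_{j=j_0}\,\gamma\,Q\,x^{-\kappa\omega}:\ 1\le j\le r\bigr)
\end{equation}
as $\cR[\![Q]\!]$-algebras. The isomorphism reduces modulo $Q$ to the Borel presentation. For $\Gr(k;N)$ we have $j_0=N-k$ and $\kappa=\gamma=1$. In types $D$ and $E$, $j_0$ is the branch node. Then $\kappa=n-2$ for the quadric of dimension $2n-2$, and $\kappa=2,3,4$ for maximal orthogonal Grassmannians, the Cayley plane and the Freudenthal variety respectively.
\end{theorem}

In type $A$ this is \eqref{E:whit}, with its two factors written as $\prod_{a\le k}(1+yx_a)$ and $\prod_{a>k}(1+yx_a)$. For types $D$ and $E$, the appendix proves \eqref{E:QKmin} with some $\gamma\in\QQ$. The next lemma then shows that $\gamma\ne0$.

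Put $u=Qx^{-\kappa\omega}$, so that $\cB[\![Q]\!]=\cB[\![u]\!]$. Consider the derivations $D=\gamma\,\partial/\partial\chi_{j_0}$ and $\partial_j=\partial/\partial f_j$ of $\cR^W$. The relations \eqref{E:QKmin} and \eqref{E:QHmin} say, respectively, that
\begin{equation}\label{E:flows}
F(x)=(e^{uD}F)(t)\qquad\text{and}\qquad F(x)=(e^{cq\,\partial_r}F)(t)\qquad\text{for all }F\in\cR^W.
\end{equation}
So the task is to conjugate one vector field into the other.

\begin{lemma}\label{L:const}
The constant term of $Df_r$ is $c$.
\end{lemma}

\begin{proof}
Work in $\QK(X)_\QQ$ with the topological filtration. The element $y_i(x)$ is congruent modulo $Q$ to $\mathrm{ch}^{-1}(y_i)$, and $Q$ has order $h>\deg y_i$. So the leading term of $y_i(x)$ is $y_i\in\QH(X)_\QQ$. Since $f_r$ is a weighted homogeneous polynomial in the $y_i$, the term of order $h$ in $f_r(x)$ is $cq$, by \eqref{E:QHmin}. On the other hand, \eqref{E:flows} gives $f_r(x)=(Df_r)(0)\,u+O(u^2)$.
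\end{proof}

\begin{lemma}\label{L:rect}
There is a $W$-equivariant automorphism $\varphi$ of $\cR$, tangent to the identity, such that $\varphi D\varphi^{-1}=c\,\partial_r$ on $\cR^W$.
\end{lemma}

\begin{proof}
The gradient of $f_i$ is a $W$-invariant derivation $\xi_i$ of $\cR$. It acts on $\cR^W$ as $\sum_jg^{ij}\partial_j$, where $g^{ij}=(df_i,df_j)$. Since $\deg g^{ij}<2h$, we can write $\xi_i=f_r\eta_i+\zeta_i$, where $\eta_i$ and $\zeta_i$ have coefficients in $R_0=\QQ[f_1,\dots,f_{r-1}]$.

By a theorem of Saito, Yano and Sekiguchi \cite{SYS,Sai}, $\det(\partial_rg^{ij})$ is a nonzero constant. So the $\eta_i$ form a basis of $\bigoplus_jR_0\partial_j$. For $a\in R_0$ we have
\[
[\partial_r,\,af_r^n\xi_i]=(n+1)af_r^n\eta_i+naf_r^{n-1}\zeta_i .
\]
By induction on $n$, every polynomial derivation of $\cR^W$ has the form $[\partial_r,\xi]$, with $\xi$ a $W$-invariant derivation of $\cR$.

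By Lemma \ref{L:const}, $D-c\partial_r$ has only terms of degree greater than $-h$. Suppose its lowest term $E$ has degree $n-h$, with $n\ge1$. Write $E=[c\partial_r,\xi]$ with $\xi$ homogeneous of degree $n$. Then $e^\xi De^{-\xi}-c\partial_r$ has only terms of degree greater than $n-h$. Repeating this step gives a convergent product $\varphi$ of automorphisms $e^\xi$.
\end{proof}

\begin{theorem}\label{T:min}
Let $X$ be a minuscule variety.
\begin{enumerate}
\item[(a)] There is a ring isomorphism $\Phi_T:\QK_T(X)\to\QH_T(X)$ that acts on the equivariant parameters by $\varphi$. It satisfies $\Phi_T(Q)=qU$, where $U=\varphi(x^{\kappa\omega})$ is a unit. There is a unit $\Td_T$ such that, for every $d$,
\[
\varphi\bigl(I_d(a,b,c)\bigr)=[q^d]\,\bigl\langle\Phi_T(a)\star\Phi_T(b)\star\Phi_T(c)\star\Td_T\star U^{-d}\bigr\rangle^{\QH}.
\]
\item[(b)] There is an isomorphism $\Phi:\QK(X)_\QQ\to\QH(X)_\QQ$ with $\Phi(Q)=q$. It sends $\cO^\lambda$ to $[X^\lambda]$ plus terms of higher degree. There is a unique unit $\Td$ with $\langle a\rangle^{\QK}=\langle\Phi(a)\star\Td\rangle^{\QH}$ for all $a$.
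\end{enumerate}
\end{theorem}

\begin{proof}
(a) Being $W$-equivariant, $\varphi$ preserves $\cR^{W_P}$. Apply $\varphi$ to both factors of $\cB$ and send $u$ to $q$. By Lemma \ref{L:rect}, this takes the first set of relations in \eqref{E:flows} to the second. This defines $\Phi_T$.

Consider the $\cR$-linear forms on $\QH_T(X)/(q^{d+1})$ given by
\[
\ell_d^H(a)=[q^d]\langle a\rangle^{\QH},\qquad\ell_d^K(a)=\varphi\bigl([Q^d]\langle\Phi_T^{-1}a\rangle^{\QK}\bigr).
\]
Both define perfect pairings, so $\ell_d^K(a)=\ell_d^H(V_d\,a)$ for a unique unit $V_d$. The identity $\ell_{d+1}^K(qUa)=\ell_d^K(a)$ gives $V_{d+1}U\equiv V_d\pmod{q^{d+1}}$. Take $\Td_T=\lim V_dU^d$.

(b) Setting the equivariant parameters to zero gives an isomorphism $\Phi_0$ with $\Phi_0(Q)=qU$, where $U$ has constant term $1$. Define $\Psi$ on $\QH(X)_\QQ$ by $\Psi(a)=U^{n/h}a$ for $a$ homogeneous of degree $n$. This is a ring homomorphism because quantum cohomology is graded. It preserves leading terms, so it is bijective. Also $\Psi(q)=qU$. Hence $\Phi=\Psi^{-1}\Phi_0$ sends $Q$ to $q$.

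The map $\Phi$ preserves the leading terms of the $y_i(x)$ and of $Q$, and these generate the associated graded ring. So it preserves all leading terms. The class $\Td$ exists and is unique because both pairings are perfect over $\QQ[\![q]\!]$.
\end{proof}

\appendix
\section{The Chevalley operator as a group element}\label{S:app}

In this appendix $G$ has type $D_n$ ($n\ge4$), $E_6$ or $E_7$. We show that the operator $C=\cL\star(-)$ of \eqref{E:chev} has the characteristic polynomial of an element of $G$, after a substitution for $Q$. This will imply \eqref{E:QKmin}.

The affine Dynkin diagram $I$ is a tree. Let $I=I_+\sqcup I_-$ be its bipartition, and let $\sum m_i\alpha_i=0$ with $m_0=1$, so that $\sum m_i=h$. Put
\[
\beta=\sum_{i\in I_+}m_i\alpha_i=-\sum_{i\in I_-}m_i\alpha_i,\qquad\text{so that}\quad(\beta,\alpha_i)=\pm2m_i\ \text{ for }i\in I_\pm .
\]

\subsection{A periodic poset}

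Choose $\lambda_0\in\Omega$ maximizing $(\cdot,\beta)$. Let $I_n=I_+$ for even $n$ and $I_n=I_-$ for odd $n$. Define $\lambda_n$ for all $n\in\ZZ$ by $\lambda_{n+1}=(\prod_{i\in I_n}s_i)\lambda_n$. Both products of reflections send $\beta$ to $-\beta$, so $\lambda_n$ maximizes $(\cdot,(-1)^n\beta)$. Hence $a(i,n):=(\lambda_n,\alpha_i)\in\{0,1\}$ for $i\in I_n$. For $i\notin I_n$ we have $(\lambda_n,\alpha_i)=-a(i,n-1)$, and therefore
\begin{equation}\label{E:mesh}
a(i,n-1)+a(i,n+1)=\sum_{j\sim i}a(j,n).
\end{equation}

A \emph{box} of color $i$ and rank $n$ is a pair $(i,n)$ with $a(i,n)=1$. Let $\cH$ be the set of boxes, ordered by the arrows $(i,n)\to(j,n+1)$ for $i\sim j$. We write $\alpha_b$ for the root attached to the color of $b$. The sequence $\lambda_n$ is periodic and nonzero. By \eqref{E:mesh} and the connectedness of $I$, every color occurs periodically.

By an \emph{ideal} we mean an order ideal $J$ that contains all boxes of very low rank and none of very high rank. Put
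\[
\lambda(J)=\lambda_n-\sum_{b\in J,\ \rk b\ge n}\alpha_b\qquad(n\ll0).
\]

\begin{lemma}\label{L:heap}
\begin{enumerate}
\item[(a)] We have $\lambda(J)\in\Omega$. The boxes that can be added to $J$ have distinct colors, and these colors form $I(\lambda(J))$.
\item[(b)] There is a color-preserving automorphism $\tau$ of $\cH$ that raises ranks by a constant $2\kappa>0$. The map $\lambda$ identifies the $\tau$-orbits of ideals with $\Omega$. Each set $\tau J\setminus J$ has $m_i$ boxes of color $i$.
\item[(c)] We have $\sum_{n=0}^{\kappa-1}\lambda_{2n+1}=-\beta/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b=(i,n)$ and $b'=(i,n')$ be consecutive boxes of color $i$. By \eqref{E:mesh}, exactly two boxes $e,e'$ of colors adjacent to $i$ have ranks between $n$ and $n'$. Their ranks are $n+1$ and $n'-1$. We claim that both lie between $b$ and $b'$ in $\cH$. This is clear if $n'=n+2$.

Call $(b,b')$ \emph{bad} if $n'>n+2$ and $e,e'$ have different colors. In that case the next box $e''$ with the color of $e$ has rank greater than $n'$. The two intermediate boxes for $(e,e'')$ are then $b'$ and a box of rank $n+2$, whose color is not $i$. So $(e,e'')$ is also bad. Iterating, the colors of these pairs form an infinite non-backtracking walk in the finite tree $I$, which is impossible. Thus, for $n'>n+2$, the boxes $e,e'$ are consecutive of one color. Induction on $n'-n$ gives $b<e<e'<b'$, and proves the claim.

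(a) Let $b=(i,n)$ be the last box of color $i$ in $J$. By the claim, $J$ and $\{\rk\le n\}$ contain the same boxes of color equal or adjacent to $i$, except possibly for $e$ and $e'$. Since $(\lambda_{n+1},\alpha_i)=-1$, we get
\[
(\lambda(J),\alpha_i)=-1+|J\cap\{e,e'\}|.
\]
This is $1$ exactly when $b'$ can be added, and $-1$ exactly when $b$ can be removed. In both cases the move applies $s_i$ to $\lambda(J)$. Every ideal is reached from some $\{\rk<n\}$ by adding boxes, so (a) follows.

(b) An ideal is determined by its numbers $n_i\in\ZZ$ of boxes of each color, counted relative to $\{\rk<0\}$. We have $\lambda(J)=\lambda_0-\sum n_i\alpha_i$. So $J\mapsto(\lambda(J),n_0)$ is injective. It maps onto $\Omega\times\ZZ$, because every $n_0$ occurs and $s_1,\dots,s_r$ act transitively on $\Omega$.

Let $\tau$ move each box of color $i$ up by $m_i$ places within its color. Then $\tau$ permutes the ideals, acting by $n_0\mapsto n_0+1$. So it is an automorphism of $\cH$. The arrows are the covering relations and $\cH$ is connected, so $\tau$ shifts ranks by a constant. That constant is positive and even.

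(c) Any $2\kappa$ consecutive ranks contain $m_i$ boxes of color $i$. The sum therefore pairs with $\alpha_i$ to $\mp m_i$ for $i\in I_\pm$, as does $-\beta/2$.
\end{proof}

\subsection{The characteristic polynomial}

The representation $V_\omega$ has a weight basis $v_\lambda$ in which the simple raising and lowering operators have entries $0$ and $1$; see \cite{Green}. A root vector for $\theta$ commutes with the raising operators. The weights with $(\lambda,\theta)=-1$ form one orbit of the stabilizer of $\theta$, which is generated by simple reflections. So the nonzero entries of this root vector are all equal. We thus have root vectors $E_i$ ($i\in I$) with $E_iv_\lambda=v_{\lambda-\alpha_i}$ if $i\in I(\lambda)$, and $E_iv_\lambda=0$ otherwise.

Let $t$ be the generic point of $T$, so that $tv_\lambda=e^\lambda v_\lambda$. Put $u_0=u$ and $u_i=1$ for $i\neq0$, where $u$ is now an indeterminate. Define the following element of $G$:
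\[
g(u)=\prod_{i\in I_-}\exp(-u_iE_i)\prod_{i\in I_+}\exp(-u_iE_i)\cdot t .
\]

\begin{lemma}\label{L:shear}
We have $\det(1-sC)=\det_{V_\omega}\bigl(1-s\,g(Qs^\kappa e^{-\beta/2})\bigr)$.
\end{lemma}

\begin{proof}
We compare $\sum_ms^m\operatorname{tr}(C^m)/m$ with the same series for $g(u)$. Both traces are sums over closed walks in $\Omega$. By Lemma \ref{L:heap}, one step of $C$ adds any set of addable boxes to an ideal. One step of $g(u)$ adds such a set of even rank, and then such a set of odd rank.

A closed walk uses each color $i$ exactly $dm_i$ times, for some $d\ge0$. It carries the factor $(-1)^{dh}Q^d$, respectively $(-1)^{dh}u^d$. Walks with $d=0$ are constant and contribute equally to both series. Fix $d\ge1$.

Call $\psi:\cH\to\ZZ$ \emph{$m$-periodic} if $\psi(\tau^db)=\psi(b)+m$ for all $b$. Let $\cZ(m)$ be the set of $m$-periodic functions that increase strictly along arrows. Let $\cZ'(m)$ be the set of those that increase weakly along all arrows, and strictly along arrows starting in odd rank. Both sets are empty for $m\le0$, since $b<\tau^db$.

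Lift a closed walk of length $m$ to a periodic chain of ideals, and record the time at which each box is added. This identifies the walks for $C$ with $\cZ(m)/\tau$, and those for $g(u)$ with $\cZ'(m)/\tau$. The character attached to $\psi$ is $e^{\wt\psi}$, where
\begin{equation}\label{E:wt}
\wt\psi=\sum_{n=0}^{m-1}\lambda(\{\psi\le n\})=m\,\lambda(J)+\sum_{b\in\tau^dJ\setminus J}\psi(b)\,\alpha_b
\end{equation}
for any ideal $J$. For $J=\{\psi\le0\}$ the second equality is summation by parts, using $\sum m_i\alpha_i=0$. The right side does not change when a box is added to $J$, so it holds for all $J$. In particular $\wt$ is additive in $\psi$.

The group $\ZZ^2/\ZZ(d,m)$ acts on $\cZ(m)$ by $\psi\mapsto\psi\circ\tau$ and $\psi\mapsto\psi-1$, and it preserves $\wt$. These two generators span subgroups of indices $m$ and $d$, and each subgroup acts freely. Hence
\[
\frac1m\sum_{\psi\in\cZ(m)/\tau}e^{\wt\psi}=\frac1d\sum_{\psi\in\cZ(m)/\text{constants}}e^{\wt\psi}.
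\]
The same holds for $\cZ'(m)$.

Finally, let $\rho(b)=\lceil\rk(b)/2\rceil$. This function is $d\kappa$-periodic, and $\wt\rho=-d\beta/2$ by Lemma \ref{L:heap}(c). It increases by $1$ along arrows starting in even rank, and it is constant along the others. So $\psi\mapsto\psi-\rho$ is a bijection $\cZ(m)\to\cZ'(m-d\kappa)$ that commutes with adding constants. The coefficient of $Q^d$ in the series for $C$ is therefore $(s^\kappa e^{-\beta/2})^d$ times the coefficient of $u^d$ in the series for $g(u)$.
\end{proof}

\begin{lemma}\label{L:char}
Let $j_0$ be the branch node of $G$. There is $\gamma\in\QQ$ such that
\[
\chi_j(g(u))=\chi_j(t)+\mathbf 1_{j=j_0}\,\gamma\,u\,e^{\beta/2}\qquad(1\le j\le r).
\]
\end{lemma}

\begin{proof}
A contribution to the trace of $g(u)$ on the weight space $\mu$ of $V_{\omega_j}$ uses each $E_i$ exactly $dm_i$ times, for some $d$. It is a rational multiple of $u^de^\mu$, and it passes through the weight $\mu-d\beta$. Both $\mu$ and $\mu-d\beta$ have length at most $|\omega_j|$. Hence $d|\beta|\le2|\omega_j|$.

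Now $|\beta|^2=\sum m_i^2$ equals $4(n-2)$, $24$, $48$ in types $D_n$, $E_6$, $E_7$. The numbers $|\omega_j|^2$ are the diagonal entries of the inverse Cartan matrix. Their maximum is $n-2$, $6$, $12$ respectively, and it is attained only at $j_0$. So $d>0$ forces $j=j_0$, $d=1$ and $\mu=\beta/2$.
\end{proof}

\subsection{Proof of Theorem \ref{T:pres} in types $D$ and $E$}

Define the polynomial $\mathcal P$ by $\mathcal P(s;\chi_1,\dots,\chi_r)=\prod_{\lambda\in\Omega}(1-se^\lambda)$. It computes the characteristic polynomial on $V_\omega$ of any element of $G$. Lemmas \ref{L:shear} and \ref{L:char} give
\begin{equation}\label{E:spec}
\det(1-sC)=\mathcal P\bigl(s;\ \chi_j(t)+\mathbf 1_{j=j_0}\,\gamma\,Qs^\kappa\bigr).
\end{equation}

Put $\Gamma=\cR^W[\![Q]\!]$, and consider two $\Gamma$-algebras. The first is the completed $G$-equivariant ring $\QK_G(X)$. The second is $M=\cR^{W_P}[\![Q]\!]$, with $\chi_j(t)$ acting as $\chi_j(x)-\mathbf 1_{j=j_0}\gamma Qx^{-\kappa\omega}$. In both, $Q$ is a nonzerodivisor and the quotient by $Q$ is the regular local ring $\cR^{W_P}$. That quotient is free of rank $|\Omega|$ over $\cR^W$. So both algebras are normal domains, free of rank $|\Omega|$ over $\Gamma$.

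The polynomial $p(s)=\det(s-C)$ lies in $\Gamma[s]$, since $\cL$ is $G$-equivariant. Modulo $Q$ it equals $\prod_\lambda(s-e^\lambda)$. This is irreducible over $\cR^W$, because $W$ permutes its distinct roots transitively. As $\Gamma$ is normal, $p$ is irreducible over $\operatorname{Frac}\Gamma$.

We have $p(\cL)=0$ in $\QK_G(X)$. Setting $s=x^{-\omega}$ in \eqref{E:spec} shows that $p(x^\omega)=0$ in $M$. Both algebras are therefore the integral closure of $\Gamma$ in $(\operatorname{Frac}\Gamma)[s]/(p)$. This gives an isomorphism $M\simeq\QK_G(X)$ with $x^\omega\mapsto\cL$. It is the identity modulo $Q$, because $x^\omega$ generates $\operatorname{Frac}\cR^{W_P}$ over $\operatorname{Frac}\cR^W$. Tensoring with $\cR$ over $\cR^W$ gives \eqref{E:QKmin}.

Lemma \ref{L:const} now gives $\gamma\ne0$. By the proof of Lemma \ref{L:char}, $\beta/2$ is then a weight of $V_{\omega_{j_0}}$ of maximal length, so it lies in $W\omega_{j_0}$. Hence $(\lambda_0,\beta)=2(\omega,\omega_{j_0})$. Pairing Lemma \ref{L:heap}(c) with $\beta$ yields $\kappa=|\omega_{j_0}|^2/(\omega,\omega_{j_0})$, which gives the stated values. \qed

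\end{document}
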